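\documentclass[aps,prl,reprint,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\ha}{\hat a}
\newcommand{\had}{\hat a^\dagger}
\newcommand{\hb}{\hat b}
\newcommand{\eps}{\varepsilon}
\newcommand{\iea}{{\it et al.}}

\begin{document}

\title{Near-optimal certification of photon creation and annihilation operators with coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The photon creation and annihilation operators have been characterized by coherent-state process tomography up to a cutoff of seven photons. We show that laser pulses and homodyne detection of any nonzero efficiency $\eta$ can certify their action up to any photon number $n$ at polynomial cost. A worst-case fidelity of $1-\eps$, including on entangled inputs, is certified with $O(n^2\log^2n/\eps^2)$ heralded events. The certificate assumes no cutoff, purity, phase invariance or energy bound. For $\eta<1$ its cost is optimal up to the logarithmic factor, even among tests with nonclassical probes. In contrast, we prove that unrestricted tomography with the same apparatus costs $\exp[(4/\eta+o(1))n]$ pulses. The results extend to the addition and subtraction of any fixed number of photons.
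\end{abstract}
\maketitle

The ladder operators of an optical mode are defined by their action on the number states,
\begin{equation}\label{ladder}
\had\ket m=\sqrt{m+1}\,\ket{m+1},\qquad \ha\ket m=\sqrt m\,\ket{m-1}.
\end{equation}
In the laboratory they are approximated by heralded processes: the mode is coupled weakly to a trigger mode, and the output is kept when a trigger photon is detected \cite{zav04,our06}. Such processes are a principal source of non-Gaussian light, and several photons can now be added at once \cite{fad24}. Since they are meant to act on nonclassical and entangled states, one would like to verify Eq.~\eqref{ladder} on all inputs up to some photon number $n$.

Kumar, Barrios, Kupchak and Lvovsky \cite{kum13} approached this task with coherent-state quantum process tomography (csQPT) \cite{lob08,rah11,anis12}. They reconstructed the process tensors of $\ha$ and $\had$ by maximum likelihood in a space truncated at seven photons, and computed worst-case fidelities from the reconstruction. These fidelities fall with the photon number, because the data say little about the higher number states. The method was subsequently applied to other conditional processes \cite{coo15} and to multimode subtraction \cite{ra17}.

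Existing guarantees do not tell us whether such a characterization can be scaled up. Pereira, Zhuang and Banchi \cite{per25} proved that agreement of two channels on coherent states implies agreement on other states, but their general bound amplifies the error by $e^{O(n\log n)}$. Zhao and Zhuang \cite{zhao26} learn single-mode processes from coherent probes at polynomial cost, under the promise that the process is unitary and obeys energy bounds. The witnesses of Farias and Aolita \cite{far18} and of Wu and Sanders \cite{wu19} bound a fidelity averaged over coherent inputs. Wang \cite{wang26} verifies individual photon-added and photon-subtracted states. Bounds that transfer fidelity from a set of probes to the whole space are known for unitary gates in finite dimension \cite{may18,lin26}.

Here we prove that the ladder operators can be certified in the worst case, against arbitrary heralded processes, with nearly quadratically many events. We show that this is nearly optimal, and we determine the exact exponent of the cost of general csQPT. The work is theoretical, and all proofs are in the Supplementary information.

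The target is $K=\hb^k$, where $\hb=\ha$ (subtraction) or $\hb=\had$ (addition) and $k\ge0$ is fixed. Reference~\cite{kum13} is the case $k=1$; the case $k=0$ is an ideal quantum memory. For $n\ge1$, let $\Hn$ be spanned by $\ket k,\dots,\ket{k+n}$ for subtraction and by $\ket0,\dots,\ket n$ for addition. We write $L_n=1+\ln n$. The letters $c$ and $C$ denote positive constants that depend only on $k$ and $\eta$.

The device is an arbitrary single-mode process $\E(\rho)=\tr_{\rm env}V\rho V^\dagger$ with $\|V\|\le1$. It acts identically and independently on each pulse, and heralds with probability $\tr\E(\rho)$. Heralded outputs go to a homodyne detector of known efficiency $\eta\in(0,1]$. Its rescaled reading $x$ is the quadrature $(\ha e^{-i\theta}+\had e^{i\theta})/\sqrt2$ plus independent Gaussian noise of variance $v=(1-\eta)/2\eta$.

We measure the error of the device by
\begin{equation}\label{epsn}
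\eps_n=\inf_{\chi\ne0}\ \sup_{0\ne\psi\in\Hn}\frac{\|V\psi-K\psi\otimes\chi\|^2}{\|\chi\|^2\,\|K\psi\|^2},
\end{equation}
where $\chi$ is a vector of the environment. A bound on this ratio is an operator inequality on $\Hn$, so it persists when the input is entangled with another system. Let $F_n$ be the worst-case fidelity between the normalized actual and ideal outputs over all such pure inputs. The ratio bounds the squared sine of the angle between $V\psi$ and $K\psi\otimes\chi$, so
\[
F_n\ge1-\eps_n .
\]
The error also controls the whole process tensor. If $\eps_n<\eps\le1$, there is a rate constant $g=\|\chi\|^2$ such that
\[
\big|\bra j\E(\ketbra m{m'})\ket{j'}-g\bra jK\ket m\bra{m'}K^\dagger\ket{j'}\big|\le3g\sqrt\eps\,\|K\ket m\|\,\|K\ket{m'}\|
\]
for $\ket m,\ket{m'}\in\Hn$ and all $j,j'$. A small $\eps_n$ thus confirms the shift of the photon number in Eq.~\eqref{ladder}, the square-root factors, and the coherence between different $m$.

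We say that $\E$ is \emph{$\delta$-close on coherent states} if, for some $g>0$ and all $\alpha$,
\begin{equation}\label{close}
\big\|\E(\ketbra\alpha\alpha)-gK\ketbra\alpha\alpha K^\dagger\big\|_1\le g\,\delta\,(1+|\alpha|^2)^k\Big(1+\frac{|\alpha|^2}{n}\Big).
\end{equation}
The factor $g(1+|\alpha|^2)^k$ is the scale of the ideal count rate. The last factor allows for saturation by bright probes. The beam-splitter and down-conversion schemes of Ref.~\cite{kum13}, with coupling strength $\zeta$ and no other imperfection than an inefficient click detector, satisfy Eq.~\eqref{close} with $\delta=O(\zeta^2n)$.

\medskip\noindent\textbf{Result 1 (stability).} \emph{If $\E$ is $\delta$-close on coherent states, then $\eps_n\le CnL_n\delta$ whenever the right-hand side is below one. The factor $n$ is necessary.}\medskip

The proof uses the fact that $K$ is characterized, up to a factor, by two commutation relations. To keep all observables bounded, we first smooth $V$ with displacement operators $D(\beta)=e^{\beta\had-\beta^*\ha}$:
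\[
X=\int f(\beta)\,V_\beta\,d^2\beta,\qquad V_\beta=D(\beta)VD(-\beta),
\]
where $f(\beta)=(3/\pi)(1-|\beta|^2)^2$ on the unit disk and $f=0$ outside it. Define
\begin{equation}\label{G}
G_0=V-X,\qquad G_1=[\hb,X],\qquad G_2=[\hb^\dagger,X]\,\hb\pm kX,
\end{equation}
with the upper sign for subtraction. If $V=K$, then $V_\beta$ is $(\ha-\beta)^k$ or $(\had-\beta^*)^k$. As $f$ is a radial probability density, $X=K$, and all three operators vanish.

Let $\tau_\nu$ be the thermal state of mean photon number $\nu$. Let $\nu$ run over $1,2,4,\dots$ up to the first power of two that is at least $n+k+1$. Our witness is
\begin{equation}\label{W}
W=\sum_\nu\Big[\nu^{1-k}\tr\big(G_0\tau_\nu G_0^\dagger+G_1\tau_\nu G_1^\dagger\big)+\nu^{-k}\tr\big(G_2\tau_\nu G_2^\dagger\big)\Big].
\end{equation}
With $p_1$ the heralding probability for the coherent probe $\alpha=1$, we prove that
\begin{equation}\label{main}
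\eps_n\le\Gamma L_n\,W/p_1
\end{equation}
whenever the right-hand side is below one. The constant $\Gamma$ depends only on $k$ and is given in Eq.~\eqref{Gamma}.

Summing squares of operators that annihilate the target is a standard device in state certification \cite{aol15}, and the equivalence of a Gaussian ensemble of coherent probes to an entangled probe is familiar from benchmarking \cite{bai18}. The step from an average to the worst case in Eq.~\eqref{main} is an operator counterpart of the two-dimensional Sobolev inequality with logarithmic loss \cite{bre80}. Commutators take the place of derivatives, as in other quantum Sobolev inequalities \cite{laf25}.

Although $W$ is written in terms of $V$, it can be measured. We construct a complex measure $\Lambda$, independent of the device and supported on $|\gamma|\le2$, such that
\begin{gather}
W=\int\tr\big[D(\gamma)\,\E(\ketbra\alpha\alpha)\big]\,d\Lambda(\alpha,\gamma),\label{rep}\\
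\int(1+|\alpha|^2)^k\Big(1+\frac{|\alpha|^2}n\Big)\,d|\Lambda|\le Cn.\label{mass}
\end{gather}
Only Gaussians multiplied by polynomials of degree at most two enter the dependence on $\alpha$. The singular P functions of number states, on which csQPT relies, never appear.

The test is as follows. Write $d\Lambda=e^{i\phi}d|\Lambda|$. For each pulse, draw a setting with probability proportional to the measure that consists of $|\Lambda|$ and one extra \emph{reference} setting of weight $n$. For a setting $(\alpha,\gamma)$, send $\ket\alpha$ and set $\theta=\arg\gamma-\pi/2$. If the device heralds, record
\begin{equation}\label{score}
Y=e^{v|\gamma|^2}\cos\big(\phi+\sqrt2\,|\gamma|x\big),\qquad Z=0.
\end{equation}
For the reference setting, send the coherent state $\alpha=1$ and, if the device heralds, record $Y=0$ and $Z=1$. After $N$ heralded events, form the averages $\bar Y$ and $\bar Z$. For a chosen failure probability $p_{\rm f}$, report
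\begin{equation}\label{cert}
\hat\eps=\Gamma nL_n\,\frac{\bar Y+2e^{4v}h}{\bar Z-h},\qquad h=\sqrt{\frac{\ln(4/p_{\rm f})}{2N}}.
\end{equation}
No certificate is issued if $\bar Z\le h$ or $\hat\eps\ge1$. The rate constant $g$ need not be known.

\medskip\noindent\textbf{Result 2 (certification).} \emph{Let $0<\eps<1/4$.}

\emph{(a) For every process, the probability of issuing a certificate with $\hat\eps<\eps_n$ is at most $p_{\rm f}$.}

\emph{(b) If $\E$ is $\delta$-close on coherent states with $\delta\le c\,\eps/(nL_n)$, and}
\begin{equation}\label{Ncert}
N\ge C\,\frac{n^2L_n^2}{\eps^2}\ln\frac4{p_{\rm f}},
\end{equation}
\emph{then a certificate $\hat\eps\le\eps$ is issued with probability at least $1-p_{\rm f}$. The expected number of pulses is at most $CN/g$.}

\emph{(c) Suppose a test accepts the processes in (b) and rejects those with $F_n<1-\eps$, each with probability at least $2/3$. If it measures the heralded outputs by homodyne detection of efficiency $\eta$, it needs $N\ge8v^2n^2/(9\eps^2)$ of them. This holds even for adaptively chosen, nonclassical or entangled probes.}\medskip

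We compare this with reconstructing the tensor first, as in Ref.~\cite{kum13}. Let $P_n$ project onto $\ket0,\dots,\ket n$. A tomography procedure is \emph{$\eps$-accurate} if, for every process and with probability at least $2/3$, it predicts $P_n\E(\rho)P_n$ within $\eps$ in trace norm for all states $\rho$ of at most $n$ photons.

\medskip\noindent\textbf{Result 3 (cost of csQPT).} \emph{Fix $0<\eps<1/8$ and $0<\eta\le1$. With coherent probes and homodyne detection, adaptive or not, the least number of pulses for $\eps$-accurate tomography is}
\begin{equation}\label{Ntom}
N_{\rm tom}=\exp\big[(4/\eta+o(1))\,n\big].
\end{equation}
\emph{The same lower bound holds for the number of heralded events needed to predict the normalized outputs on $\Hn$ within $\eps$, even if the process is promised to have $F_n\ge1-8\eps$ with respect to $K$.}\medskip

The exponent has a simple origin. States of $n$ photons carry interference fringes that correspond to displacements up to $|\beta|=2\sqrt n$. Coherent probes damp these fringes by $e^{-2n}$, and detector noise damps fringes at the output by $e^{-4vn}$. The inverse square of the product is $e^{4n/\eta}$. Hiding a fast fringe is the usual way to obtain lower bounds in noisy homodyne tomography \cite{but07}. It also underlies exponential bounds for learning random displacements \cite{oh24,cot26,bai26}, and measure-and-prepare channels serve as hard instances in Ref.~\cite{sub26}. Our upper bound uses the Fourier cutoff of Ref.~\cite{lob08}. The contribution of Result 3 is the matching exponent for general single-mode processes.

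Results 2 and 3 are compatible because the certificate is one-sided. It is valid for every device, but a device that violates the condition in Result 2(b) may have a high fidelity and still fail to be certified. We have not optimized the constants, which are large, and we claim no numerical advantage at $n=7$. Whether the factor $L_n^2$ in Eq.~\eqref{Ncert} can be removed remains open.

In summary, the action of the creation and annihilation operators on all states of up to $n$ photons can be established with laser pulses and an imperfect homodyne detector, with a confidence bound and without truncating the process. The number of heralded events is quadratic in $n$ up to logarithms, whereas general reconstruction with the same apparatus requires $e^{4n/\eta+o(n)}$ pulses.

\section{Supplementary information}

For an operator $X$ from the mode to the mode and its environment, $X_{jm}=\bra jX\ket m$ is a vector of the environment. Entries with a negative index are zero. Commutators are defined through their entries:
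\begin{equation}\label{comm}
[\ha,X]_{j-1,m}=\sqrt j\,X_{jm}-\sqrt m\,X_{j-1,m-1},\qquad
[\had,X]_{j,m-1}=\sqrt j\,X_{j-1,m-1}-\sqrt m\,X_{jm}.
\end{equation}

\paragraph{An inequality for matrices in the number basis.} Let $U$ have columns $l\ge l_0$, where $0\le l_0\le k$. For $l>l_0$ and $j\ge0$, put
\[
A_{jl}=\sqrt j\,U_{jl}-\sqrt l\,U_{j-1,l-1},\qquad B_{jl}=\sqrt j\,U_{j-1,l-1}-\sqrt l\,U_{jl},
\]
and let $s_{jl}=\|A_{jl}\|^2+\|B_{jl}\|^2$ and $S_n=\sum_{l=l_0+1}^{l_0+n}\sum_js_{jl}$. We claim that, with $\chi=U_{l_0l_0}$,
\begin{equation}\label{sob}
\|U\varphi-\varphi\otimes\chi\|^2\le6(k+2)L_nS_n\|\varphi\|^2
\end{equation}
for all $\varphi$ in the span of $\ket{l_0},\dots,\ket{l_0+n}$.

Consider two neighboring entries $y'=U_{j-1,l-1}$ and $y=U_{jl}$ on the diagonal $d=j-l$. Direct expansion gives
\[
\sqrt j\,A_{jl}+\sqrt l\,B_{jl}=d\,y,\qquad \sqrt l\,A_{jl}+\sqrt j\,B_{jl}=d\,y',\qquad
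\|A_{jl}\|^2-\|B_{jl}\|^2=d\,(\|y\|^2-\|y'\|^2).
\]
Therefore
\begin{gather}
d^2\max(\|y\|^2,\|y'\|^2)\le(j+l)\,s_{jl},\label{ang}\\
|d|\,\|y\|^2\le|d|\,\|y'\|^2+s_{jl}.\label{tel}
\end{gather}
Let $S^{(d)}$ be the part of $S_n$ that comes from diagonal $d$. A single diagonal is a weighted shift, so its operator norm is the largest norm of its entries. We treat three ranges of $d$.

For $d=0$ we have $s_{ll}=2l\|y-y'\|^2$. The Cauchy--Schwarz inequality and $\sum_{l=1}^n1/l\le L_n$ give $\|U_{ll}-\chi\|^2\le L_nS^{(0)}/2$.

For $1\le|d|\le n$, the diagonal starts either with a zero entry in row $-1$ or with an entry $y'$ in column $l_0$. In the second case, Eq.~\eqref{ang} at $l=l_0+1$ gives $|d|\,\|y'\|^2\le(2k+3)S^{(d)}$. Iterating Eq.~\eqref{tel}, we find that every entry has squared norm at most $(2k+4)S^{(d)}/|d|$.

For $|d|>n$ we have $j+l\le2k+2n+|d|\le(2k+3)|d|$ and $|d|\ge2$. Equation~\eqref{ang} gives $\|y\|^2+\|y'\|^2\le(2k+3)s_{jl}$. These diagonals together have squared Hilbert--Schmidt norm at most $(2k+3)S'$, where $S'=\sum_{|d|>n}S^{(d)}$.

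The norm of $U-1\otimes\chi$ on the given span is thus at most
\[
\sqrt{L_nS^{(0)}/2}+\sum_{1\le|d|\le n}\sqrt{(2k+4)S^{(d)}/|d|}+\sqrt{(2k+3)S'}.
\]
By Cauchy--Schwarz, its square is at most $[L_n/2+(4k+8)L_n+2k+3]S_n$. This proves Eq.~\eqref{sob}.

\paragraph{From the witness to the worst case.} Here we prove Eq.~\eqref{main}. Let $\kappa_m=\|K\ket m\|^2$. When $\kappa_m\ne0$, we have $K\ket m=\sqrt{\kappa_m}\ket l$, with $l=m-k$ for subtraction and $l=m+k$ for addition. Define $U\ket l=X\ket m/\sqrt{\kappa_m}$, so that $X=UK$ on $\Hn$. The first column is $l_0=0$ for subtraction and $l_0=k$ for addition.

Let $l>l_0$. For subtraction $m\kappa_{m-1}=l\kappa_m$, and for addition $m\kappa_m=l\kappa_{m-1}$. Equations~\eqref{G} and \eqref{comm} then give
\begin{equation}\label{dict}
\begin{aligned}
&\text{subtraction:}&(G_1)_{j-1,m}&=\sqrt{\kappa_m}\,A_{jl},&(G_2)_{jm}&=\sqrt{l\kappa_m}\,B_{jl};\\
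&\text{addition:}&(G_1)_{j,m-1}&=\sqrt{\kappa_{m-1}}\,B_{jl},&(G_2)_{j-1,m-1}&=\sqrt{l\kappa_{m-1}}\,A_{jl}.
\end{aligned}
\end{equation}
Assign $r=k$ to $G_0$ and $G_1$, and $r=k+1$ to $G_2$. By Eq.~\eqref{dict}, the quantity
\[
\tilde S=S_n+\sum_{\ket m\in\Hn}\|G_0\ket m\|^2/\kappa_m
\]
is a sum of distinct terms $\|G_i\ket m\|^2$ with $m\le n+k$. Each is divided by $(m+r)!/m!$ for addition, or by $m!/(m-r)!$ with $m\ge r$ for subtraction. These denominators are at least $1$, and at least $(m+1)^r/(r+1)!$.

In $W$, the same term has weight $w_r(m)=\sum_\nu\nu^{1-r}\bra m\tau_\nu\ket m$, where $\bra m\tau_\nu\ket m=(\nu+1)^{-1}(1+1/\nu)^{-m}$. Keeping only $\nu=1$, or only the $\nu$ in $[m+1,2m+2)$, we obtain
\begin{equation}\label{weights}
w_r(m)\ge2^{-m-1}\ \text{ for all }m,\qquad w_r(m)\ge\tfrac16(2m+2)^{-r}\ \text{ for }m\le n+k.
\end{equation}
Hence $\tilde S\le c_1W$ with $c_1=6\cdot2^{k+1}(k+2)!$. For $\psi\in\Hn$ we have $V\psi=UK\psi+G_0\psi$. Equation~\eqref{sob} and Cauchy--Schwarz yield
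\begin{equation}\label{unnorm}
\|V\psi-K\psi\otimes\chi\|^2\le[6(k+2)L_n+1]\,\tilde S\,\|K\psi\|^2\le7(k+2)c_1L_nW\|K\psi\|^2.
\end{equation}

It remains to bound $\|\chi\|$ from below. If $\kappa_m\ne0$, then $\ket m\in\mathcal H_{n'}$ for some $1\le n'\le m+1$ such that $S_{n'}$ involves only the columns of $G_1$ and $G_2$ up to $m+1$. The first bound in Eq.~\eqref{weights} gives $S_{n'}\le2^{m+2}W$, and Eq.~\eqref{sob} applies with the same $\chi$. If $\kappa_m=0$, the target is subtraction and $m<k$. Then
\[
\sqrt j\,(G_1)_{j-1,m}+(G_2)_{jm}=(j-m+k)X_{jm}
\]
with $j-m+k\ge j+1$, so $\|X\ket m\|^2\le\|G_1\ket m\|^2+\|G_2\ket m\|^2\le2^{m+1}W$. In both cases $\|G_0\ket m\|^2\le2^{m+1}W$. Thus, for every $m$,
\[
\|V\ket m-K\ket m\otimes\chi\|\le\mu_m\sqrt W,\qquad \mu_m=2^{m/2+1}\Big[2+\sqrt{6(k+2)L_{m+1}\kappa_m}\Big].
\]
Expanding the coherent state $\ket{\alpha=1}$ in number states, we find
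\[
\sqrt{p_1}\le\sqrt{\bar\kappa}\,\|\chi\|+c_2\sqrt W,
\]
where $\bar\kappa=\|K\ket{\alpha=1}\|^2\ge1$ and $c_2=\sum_m\mu_m/\sqrt{m!}<\infty$. Set
\begin{equation}\label{Gamma}
\Gamma=4\max\{c_2^2,\ 7(k+2)c_1\bar\kappa\}.
\end{equation}
If $\Gamma L_nW<p_1$, then $c_2\sqrt W\le\sqrt{p_1}/2$, and so $\|\chi\|^2\ge p_1/4\bar\kappa$. Dividing Eq.~\eqref{unnorm} by $\|\chi\|^2\|K\psi\|^2$ proves Eq.~\eqref{main}.

\paragraph{Measuring the witness.} Entry by entry, $\partial_\beta V_\beta=[\had,V_\beta]$ and $\partial_{\beta^*}V_\beta=-[\ha,V_\beta]$. Since $f$ is continuously differentiable and has compact support, integration by parts gives
\[
[\had,X]=-\int(\partial_\beta f)\,V_\beta\,d^2\beta,\qquad[\ha,X]=\int(\partial_{\beta^*}f)\,V_\beta\,d^2\beta.
\]
Hence $G_0$ and $G_1$ are integrals of $V_\beta$ against fixed finite complex measures on the unit disk; for $G_0$ the measure includes a point mass at the origin. The operator $G_2$ is a sum of such integrals of $V_\beta$ and of $V_\beta\hb$. Each trace in Eq.~\eqref{W} is therefore a finite sum of double integrals of
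\begin{equation}\label{cross}
\tr\big[V_\beta T\tau_\nu T'^\dagger V_{\beta'}^\dagger\big]=\tr\big[D(-\beta')D(\beta)\,\E(O)\big],\qquad O=D(-\beta)\,T\tau_\nu T'^\dagger D(\beta').
\end{equation}
Here $T,T'\in\{1,\hb\}$, and $\hb$ occurs only for $G_2$. The product $D(-\beta')D(\beta)$ equals $D(\gamma)$ up to a phase, with $\gamma=\beta-\beta'$ and $|\gamma|\le2$.

We need the P function of $O$. Let $q=\nu/(\nu+1)$, so that $\tau_\nu\propto q^{\hat n}$ with $\hat n=\had\ha$. Write both displacements in antinormal order and use $\had q^{\hat n}=q^{\hat n}\had/q$ and $q^{\hat n}\ha=\ha q^{\hat n}/q$. For all complex $\beta,\beta'$ this gives
\[
D(-\beta)\tau_\nu D(\beta')=\Omega\,e^{u\ha}\tau_\nu e^{u'\had},
\]
where $u=\beta^*-\beta'^*/q$, $u'=\beta'-\beta/q$ and $\Omega=\exp[(|\beta|^2+|\beta'|^2)/2-\beta\beta'^*/q]$. The P function of this operator is
\begin{equation}\label{P}
P(\alpha)=\frac{\Omega}{\pi\nu}\exp\big(u\alpha+u'\alpha^*-|\alpha|^2/\nu\big),\qquad
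|P(\alpha)|=\frac{|\Omega|}{\pi\nu}\exp\Big(-\frac{|\alpha|^2+{\rm Re}[(\beta+\beta')^*\alpha]}{\nu}\Big).
\end{equation}
For $|\beta|,|\beta'|\le1$ and $\nu\ge1$, the numbers $u$, $u'$ and $\Omega$ are uniformly bounded, and $|P|\le C\nu^{-1}e^{-|\alpha|^2/2\nu}$.

Moving $T$ and $T'^\dagger$ outside the displacements shifts them by bounded scalars. Left multiplication by $\ha$ or $\had$ acts on a P function as $\alpha$ or $\alpha^*-\partial_\alpha$. Right multiplication by $\had$ or $\ha$ acts as $\alpha^*$ or $\alpha-\partial_{\alpha^*}$. For $G_2$, the function \eqref{P} is thus multiplied by a polynomial of degree at most two with uniformly bounded coefficients.

Inserting these P representations into Eqs.~\eqref{cross} and \eqref{W} defines $\Lambda$ and proves Eq.~\eqref{rep}. The extra factor $1+|\alpha|^2$ for $G_2$ is offset by its extra weight $1/\nu$. For $0\le r\le k+1$, therefore,
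\[
\int(1+|\alpha|^2)^r\,d|\Lambda|\le C\sum_\nu\nu^{1-k+r}.
\]
The sum is $O(n)$ for $r=k$ and $O(n^2)$ for $r=k+1$, which proves Eq.~\eqref{mass}. All these steps remain valid for the unbounded operator $V=K$, because its polynomial growth is dominated by the Gaussian factors. Consequently, the right-hand side of Eq.~\eqref{rep} vanishes when $\E(\rho)$ is replaced by $K\rho K^\dagger$.

\paragraph{Stability and statistical errors.} Suppose that Eq.~\eqref{close} holds with $\delta\le2^{-k-2}$. Subtracting the ideal process in Eq.~\eqref{rep} and using Eq.~\eqref{mass}, we get
\begin{equation}\label{Wsmall}
W\le Cgn\delta,\qquad p_1\ge g(\bar\kappa-2^{k+1}\delta)\ge g/2.
\end{equation}
Together with Eq.~\eqref{main}, this proves the inequality in Result 1.

For the test, let $\E$ be arbitrary and put $M=np_1+\int\tr\E(\ketbra\alpha\alpha)\,d|\Lambda|$. If $M=0$, the device never heralds and nothing is issued. Otherwise the heralded records are independent and identically distributed. At $\theta=\arg\gamma-\pi/2$, the variable $\exp(v|\gamma|^2+i\sqrt2|\gamma|x)$ is an unbiased estimator of $\langle D(\gamma)\rangle$. Since $W$ is real, the means of $Y$ and $Z$ are $W/M$ and $np_1/M$. We have $|Y|\le e^{4v}$ and $0\le Z\le1$, so Hoeffding's inequality \cite{hoe63} gives
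\[
|\bar Y-W/M|\le2e^{4v}h,\qquad|\bar Z-np_1/M|\le h
\]
with joint probability at least $1-4e^{-2Nh^2}=1-p_{\rm f}$. On this event, any issued certificate satisfies $\Gamma L_nW/p_1\le\hat\eps<1$. Equation~\eqref{main} proves Result 2(a).

Under the hypothesis of Result 2(b), Eqs.~\eqref{close}, \eqref{mass} and \eqref{Wsmall} give $M\le np_1+Cgn\le Cnp_1$. Thus $np_1/M$ is bounded below by a constant, and $W/M\le C\delta$. On the same event, $\hat\eps\le CnL_n(\delta+h)$ as soon as $h$ is below a constant. This is at most $\eps$ under the stated conditions. Finally, the total weight of all settings is at most $Cn$, so a pulse heralds with probability at least $M/Cn\ge cg$.

\paragraph{Weak-coupling devices.} The beam splitter and the down-converter act as $\exp[\zeta(\hb\ha_t^\dagger-\hb^\dagger\ha_t)]$ on the signal and a trigger mode $\ha_t$ in the vacuum state. Let $0<\zeta\le1$. Suppose the herald fires with probability $\pi_j$ on $j$ trigger photons, with $\pi_j=0$ for $j<k$ and $\pi_k>0$. The Kraus operator for exactly $k$ trigger photons is $a_\zeta Kt^{\hat n}$, where $t=\cos\zeta$ or $t=1/\cosh\zeta$, and $c\zeta^k\le a_\zeta\le C\zeta^k$.

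Components with more than $k$ trigger photons are absent from the Taylor polynomial of degree $k$ of the evolution. By the remainder formula, their total probability for the probe $\ket\alpha$ is at most $C\zeta^{2k+2}(1+|\alpha|^2)^{k+1}$. Moreover,
\[
\|K(1-t^{\hat n})\ket\alpha\|\le(1-t)\|K\hat n\ket\alpha\|\le C\zeta^2(1+|\alpha|^2)^{k/2+1}.
\]
With $g=\pi_ka_\zeta^2$, the left-hand side of Eq.~\eqref{close} is therefore at most $Cg\zeta^2(1+|\alpha|^2)^{k+1}/\pi_k$. So Eq.~\eqref{close} holds with $\delta=C\zeta^2n/\pi_k$.

In the lower bounds, $\E_0$ denotes the device that heralds on exactly $k$ trigger photons, with $\zeta$ as small as needed. For $k=0$ we take the identity. It maps number states to number states, and coherent states to displaced states of at most $k$ photons.

\paragraph{Optimality of the certificate.} Let $\E_1$ be $\E_0$ followed by $D(\gamma)$, where $\gamma$ is a centered circular Gaussian variable with $\langle|\gamma|^2\rangle=\lambda$. The process $\E_0$ sends the highest number state of $\Hn$ to $\ket l$ with $l\ge n$. Any quadrature in this state has mean zero, variance $\sigma^2=l+1/2$, and fourth moment $\frac34(2l^2+2l+1)\le3\sigma^4$. For two independent samples $x_1,x_2$ of it, the bound $\cos y\le1-y^2/2+y^4/24$ gives
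\[
|\bra lD(\gamma)\ket l|^2=\big\langle\cos[\sqrt2|\gamma|(x_1-x_2)]\big\rangle\le1-2|\gamma|^2\sigma^2+2|\gamma|^4\sigma^4.
\]
Choose $\lambda=\eps/\sigma^2\le\eps/n$ and average over $\gamma$, using $\langle|\gamma|^4\rangle=2\lambda^2$. We find $F_n(\E_1)\le1-2\eps+4\eps^2<1-\eps$.

Whatever the probe, replacing $\E_0$ by $\E_1$ has the same effect on the data as raising the variance of the detector noise from $v$ to $v+\lambda$. The record of any test is thus the same random function of $N$ independent Gaussian variables, which have one of these two variances. For $v>0$, the relative entropy per variable is
\[
\frac12\Big[\ln\Big(1+\frac\lambda v\Big)-\frac\lambda{v+\lambda}\Big]\le\frac{\lambda^2}{4v^2}.
\]
A successful test requires total variation distance at least $1/3$. Pinsker's inequality gives $1/9\le N\lambda^2/8v^2$, which proves Result 2(c).

The same example shows that the factor $n$ in Result 1 is necessary. The random displacement changes a displaced state of at most $k$ photons by at most $C\lambda$ in trace norm, because the term linear in $\gamma$ averages to zero and the second-order remainder is at most $C|\gamma|^2$. For small $\zeta$, the process $\E_1$ is therefore $\delta$-close with $\delta\le C\eps/n$, while $\eps_n>\eps$.

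\paragraph{Cost of tomography: upper bound.} For $\xi,s>0$ we have $D(\xi)=e^{-s\xi}e^{s(\ha+\had)/2}D(\xi)e^{-s(\ha+\had)/2}$. Normal ordering gives
\[
\bra me^{\pm s(\ha+\had)}\ket m\le e^{s^2/2}\sum_{j\ge0}\frac{(s^2m)^j}{j!^2}\le e^{s^2/2+2s\sqrt m}.
\]
Choosing $s=|\xi|-2\sqrt n$ and using rotational symmetry, we obtain
\[
|\bra{m'}D(\xi)\ket m|\le e^{-(|\xi|-2\sqrt n)^2/2}\qquad(m,m'\le n,\ |\xi|>2\sqrt n).
\]
Restricting the expansion $\ketbra m{m'}=\int\bra{m'}D(\xi)\ket m\,D(-\xi)\,d^2\xi/\pi$ to $|\xi|\le R=2\sqrt n+n^{1/4}$ thus causes an error of at most ${\rm poly}(n)e^{-\sqrt n/2}$ in operator norm. Make this replacement for both dyads on the right-hand side of
\[
\bra j\E(\ketbra m{m'})\ket{j'}=\frac{\tr\big[\ketbra{j'}j\,\E(\ketbra m{m'}\tau_n)\big]}{\bra{m'}\tau_n\ket{m'}},
\]
where all indices are at most $n$. The denominator is at least $1/[e(n+1)]$ and $\E$ does not increase the trace norm, so the bias is again at most ${\rm poly}(n)e^{-\sqrt n/2}$.

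By Eq.~\eqref{P} with $\beta=\xi$ and $\beta'=0$, the P function of $D(-\xi)\tau_n$ has $L^1$ norm $\exp(|\xi|^2/2+|\xi|^2/4n)$. The truncated expression therefore has the form \eqref{rep}, with $|\gamma|\le R$ and a measure of total variation at most ${\rm poly}(n)e^{R^2/2}$. Draw settings from this measure, estimate $\langle D(\gamma)\rangle$ as before, and score zero when there is no herald. Each pulse gives an unbiased estimate of modulus at most ${\rm poly}(n)e^{(1/2+v)R^2}={\rm poly}(n)e^{R^2/2\eta}$.

By Hoeffding's inequality and a union bound, ${\rm poly}(n)e^{R^2/\eta}$ pulses suffice, for large $n$, to estimate all $(n+1)^4$ elements within $\eps/(n+1)^4$. Such an estimate is $\eps$-accurate. Since $R^2=4n+o(n)$, this is the upper bound in Eq.~\eqref{Ntom}.

\paragraph{Cost of tomography: lower bound.} Fix $\nu>0$, and put $\tau=\tau_\nu$, $\tilde\nu=\nu+1/2$ and $z=\sqrt n-n^{1/4}$. Define
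\begin{gather*}
Q=\tfrac12[D(2z)+D(-2z)],\qquad J=i[D(z)\tau D(z)-D(-z)\tau D(-z)],\\
\omega=\tfrac13[\tau+D(z)\tau D(-z)+D(-z)\tau D(z)].
\end{gather*}
We have $\tr J=0$ and $3\omega\pm J=\tau+[D(z)\mp iD(-z)]\tau[D(z)\mp iD(-z)]^\dagger$, so $\omega\pm J/3$ are states. The maps
\[
\mathcal M_\pm(\rho)=(\tr\rho)\,\omega\pm\tr(\rho Q)\,J/3
\]
are channels: they measure $\{(1+Q)/2,(1-Q)/2\}$ and prepare one of these states. Take $\zeta$ so small that $F_n(\E_0)\ge1-\eps$, and set
\[
\E_\pm=(1-7\eps)\,\E_0+7\eps\,\mathcal M_\pm\circ\E_0 .
\]
The two processes have the same heralding probabilities, and both have $F_n\ge1-8\eps$.

We first show that an accurate reconstruction distinguishes them. As $n\to\infty$, the normalized state $\ket z+\ket{-z}$ and the states $D(\pm z)\tau D(\mp z)$ have vanishing weight outside the span of $\ket k,\dots,\ket n$. Indeed, their mean photon numbers are $n-2n^{3/4}+O(\sqrt n)$ and their variances are $O(n)$. The normalized projection of $\ket z+\ket{-z}$ onto this span is the output of $\E_0$ for some input in $\Hn$, and it has $\langle Q\rangle\to1/2$. Also $\|J-P_nJP_n\|_1\to0$. From $\tr[\tau D(\xi)]=e^{-\tilde\nu|\xi|^2}$ we get
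\[
\|J\|_1\ge\tr\big(J\,\tfrac i2[D(2z)-D(-2z)]\big)=1-e^{-16\tilde\nu z^2}.
\]
For this input, the normalized outputs of $\E_\pm$ differ in trace norm by at least $(7/3-o(1))\eps>2\eps$, even after projection by $P_n$.

We next bound the information in one heralded event. For a coherent probe, the normalized output of $\E_0$ is a displaced state of at most $k$ photons. By normal ordering, it has
\[
|\langle Q\rangle|\le e^{-2z^2}\|e^{2z\ha}P_k\|\,\|e^{-2z\ha}P_k\|\le C(1+z)^{2k}e^{-2z^2}=:\Delta_{\rm in}.
\]
The Fourier transform of the homodyne density of $D(z)\tau D(z)$, including detector noise, is $\exp(-\tilde\nu|\xi+2z|^2-v|\xi|^2)$ restricted to a line through the origin. On any such line, this is a translate of the corresponding Gaussian for $\tau$, multiplied by a factor no larger than
\[
\Delta_{\rm out}=\max_{\xi\in\mathbb C}e^{-\tilde\nu|\xi+2z|^2-v|\xi|^2}=\exp\Big(-\frac{4z^2\tilde\nu v}{\tilde\nu+v}\Big).
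\]
At every angle $\theta$, the homodyne density of $J$ is therefore bounded in modulus by $2\Delta_{\rm out}$ times that of $\tau$. Since $\omega\ge\tau/3$, the densities observed for $\E_\pm$ have the form $p(x)[1\pm r(x)]$, where $p$ is a probability density and $|r|\le2\Delta_{\rm in}\Delta_{\rm out}$. For large $n$, their relative entropy is at most
\[
\int\frac{4p\,r^2}{1-r}\,dx\le32\Delta_{\rm in}^2\Delta_{\rm out}^2 .
\]

This bound is uniform in $\alpha$ and $\theta$, and the heralds themselves carry no information. The chain rule for relative entropy and Pinsker's inequality show that any adaptive procedure needs $N\ge(12\Delta_{\rm in}\Delta_{\rm out})^{-2}$ heralded events. Hence
\[
\liminf_{n\to\infty}\frac{\ln N}n\ge4+\frac{8\tilde\nu v}{\tilde\nu+v}.
\]
As $\nu\to\infty$, the right-hand side tends to $4(1+2v)=4/\eta$. This proves the second statement of Result 3. For $k=0$, the processes $\E_\pm$ herald on every pulse, which gives the lower bound in Eq.~\eqref{Ntom}.

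\begin{thebibliography}{99}
\bibitem{zav04} A.~Zavatta, S.~Viciani, and M.~Bellini, Science \textbf{306}, 660 (2004).
\bibitem{our06} A.~Ourjoumtsev, R.~Tualle-Brouri, J.~Laurat, and P.~Grangier, Science \textbf{312}, 83 (2006).
\bibitem{fad24} J.~Fadrn\'y, M.~Neset, M.~Bielak, M.~Je\v zek, J.~B\'ilek, and J.~Fiur\'a\v sek, arXiv:2405.10403.
\bibitem{kum13} R.~Kumar, E.~Barrios, C.~Kupchak, and A.~I.~Lvovsky, Phys. Rev. Lett. \textbf{110}, 130403 (2013).
\bibitem{lob08} M.~Lobino \iea, Science \textbf{322}, 563 (2008).
\bibitem{rah11} S.~Rahimi-Keshari \iea, New J. Phys. \textbf{13}, 013006 (2011).
\bibitem{anis12} A.~Anis and A.~I.~Lvovsky, New J. Phys. \textbf{14}, 105021 (2012).
\bibitem{coo15} M.~Cooper \iea, New J. Phys. \textbf{17}, 033041 (2015).
\bibitem{ra17} Y.-S.~Ra \iea, Phys. Rev. X \textbf{7}, 031012 (2017).
\bibitem{per25} J.~L.~Pereira, Q.~Zhuang, and L.~Banchi, arXiv:2502.04454.
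\bibitem{zhao26} X.~Zhao and Q.~Zhuang, arXiv:2607.27534.
\bibitem{far18} R.~M.~S.~Farias and L.~Aolita, arXiv:1812.01968.
\bibitem{wu19} Y.-D.~Wu and B.~C.~Sanders, arXiv:1904.10682.
\bibitem{wang26} K.~Wang, arXiv:2611.37195.
\bibitem{may18} K.~Mayer and E.~Knill, Phys. Rev. A \textbf{98}, 052326 (2018).
\bibitem{lin26} R.~Lin and G.~Li, arXiv:2611.40682.
\bibitem{aol15} L.~Aolita, C.~Gogolin, M.~Kliesch, and J.~Eisert, Nat. Commun. \textbf{6}, 8498 (2015).
\bibitem{bai18} G.~Bai and G.~Chiribella, Phys. Rev. Lett. \textbf{120}, 150502 (2018).
\bibitem{bre80} H.~Brezis and T.~Gallouet, Nonlinear Anal. \textbf{4}, 677 (1980).
\bibitem{laf25} L.~Lafleche, arXiv:2508.15554.
\bibitem{but07} C.~Butucea, M.~Gu\c t\u a, and L.~Artiles, Ann. Statist. \textbf{35}, 465 (2007).
\bibitem{oh24} C.~Oh \iea, Phys. Rev. Lett. \textbf{133}, 230604 (2024).
\bibitem{cot26} J.~Cotler, D.~L.~Danielson, and I.~Kannan, arXiv:2602.17591.
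\bibitem{bai26} A.~A.~Baiju \iea, arXiv:2609.30374.
\bibitem{sub26} M.~Subramanian, H.~Kwon, and L.~Jiang, arXiv:2608.05307.
\bibitem{hoe63} W.~Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\end{thebibliography}

\end{document}
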